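\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Product Formula for Sigma Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bieri and Geoghegan that the homological Sigma invariants over a field satisfy the Direct Product Formula. One inclusion comes from the tensor product of two chain maps, the other from the tensor product of two linear functionals. The only result about Sigma invariants that is assumed is the filling criterion of Bieri and Renz.
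\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A \emph{character} of a group $G$ is a homomorphism $\chi:G\to\BR$. For $\chi\neq0$ write $[\chi]$ for the set of positive multiples of $\chi$, and write $S(G)$ for the set of all such rays. Let $R$ be a commutative ring with $1\neq0$, on which all groups act trivially. When $G$ has type $FP_n(R)$, Bieri and Renz \cite{BR}, building on \cite{BNS}, define
$$\Sigma^n(G;R):=\{[\chi]\in S(G)\mid R\text{ has type }FP_n\text{ over }RG_\chi\},$$
where $G_\chi$ is the monoid $\{g\in G\mid\chi(g)\geq0\}$. These sets decrease as $n$ grows, starting from $\Sigma^0(G;R)=S(G)$.

Throughout, $n\geq0$ is fixed and $G$ and $H$ are groups of type $FP_n(R)$. Each character of $G\times H$ is uniquely a sum $\chi+\chi'$ of a character of $G$ and a character of $H$. Thus $S(G)$ and $S(H)$ lie in $S(G\times H)$, and subsets $P\subseteq S(G)$ and $Q\subseteq S(H)$ have a \emph{join}
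$$P*Q:=P\cup Q\cup\{[\chi+\chi']\mid[\chi]\in P,\ [\chi']\in Q\}.$$
With a superscript $c$ for the complement in the relevant $S(\cdot)$, the \textbf{Direct Product Formula} is the assertion
\begin{equation}\label{DPF}
\Sigma^n(G\times H;R)^c=\bigcup_{p=0}^n\Sigma^p(G;R)^c*\Sigma^{n-p}(H;R)^c .
\end{equation}
Half of it holds without further hypotheses. This is due to Meinert, and a proof was published by Gehrke \cite[Section~9]{Gehrke}.

\begin{theorem}[Meinert's Inequality]\label{Meinert}
For every $R$, the left side of \eqref{DPF} is contained in the right side.
\end{theorem}

Sch\"utz \cite{Schuetz} showed that the opposite inclusion can fail for $R=\BZ$ and $n\geq4$. Our subject is the main theorem of \cite{BG}:

\begin{theorem}[Bieri--Geoghegan]\label{Main}
Formula \eqref{DPF} holds over every field $R$.
\end{theorem}

We prove both inclusions, so Theorem \ref{Meinert} is reproved along the way. The two integral statements of \cite{BG} also follow. The first is the one applied to Thompson's group $F$ in \cite{BGK}.

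\begin{theorem}\label{Integral}
Let $G$ and $H$ have type $FP_n(\BZ)$, and suppose that for each of them $\Sigma^p(\,\cdot\,;\BZ)=\Sigma^p(\,\cdot\,;\BQ)$ for all $p\leq n$. Then \eqref{DPF} holds over $\BZ$.
\end{theorem}

\begin{proof}
The right side of \eqref{DPF} is the same over $\BZ$ as over $\BQ$, so by Theorem \ref{Main} it equals $\Sigma^n(G\times H;\BQ)^c$. As $\BQ$ is flat over $\BZ$, this lies in $\Sigma^n(G\times H;\BZ)^c$. Theorem \ref{Meinert} gives the other inclusion.
\end{proof}

The second, which is also in \cite{Schuetz}, is obtained in Remark \ref{low}.

\begin{theorem}\label{Three}
Formula \eqref{DPF} holds over $\BZ$ for $n\leq3$.
\end{theorem}

Here is how our argument relates to earlier work. Bieri and Geoghegan take nearly optimal fillings $c,c'$ of cycles which are hard to fill, and show that $\partial(c\otimes c')$ is hard to fill. We use the same cycle. They go on to cut an arbitrary filling of it along two thresholds, extract from the pieces a cycle in a quadrant, and apply the K\"unneth Formula there. They need a separate retraction argument when one character is zero, and they quote Meinert's Inequality. We replace the cutting, the K\"unneth Formula and the retraction by one observation: $c$ and $c'$ are detected by cocycles which vanish above a certain level, and the product of these cocycles detects every filling of $\partial(c\otimes c')$.

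Both criteria in Section \ref{Sigma} are due to Bieri and Renz. Our proof of Meinert's Inequality is a short application of their method, and no priority is claimed for it. Estimates similar to the one in Proposition \ref{upper} are known in Floer theory, for finite-dimensional filtered complexes over Novikov fields. See Entov and Polterovich \cite[Section~5]{EP} on spectral invariants of tensor products, and Usher \cite[Theorem~8.5]{Usher} on their boundary depth. We do not use those results.

\section{The valuation of a character}\label{Val}

Let $\epsilon:\bF\twoheadrightarrow R$ be a free $RG$-resolution with a basis $\cX_i$ for each $F_i$, finite for $i\leq n$. We take it to be \emph{admissible}: $\epsilon(x)=1$ for $x\in\cX_0$, and $\partial x\neq0$ for $x\in\cX_i$ with $i>0$. Such a resolution exists because $G$ has type $FP_n(R)$. We put $\partial=0$ on $F_0$ and write $\bF^{(m)}=F_0\oplus\dots\oplus F_m$. A \emph{filling} of $z\in\partial F_i$ is a chain $d\in F_i$ with $\partial d=z$.

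The elements $gx$, with $g\in G$ and $x\in\cX_i$, will be called \emph{cells}. They form an $R$-basis of $\bF$. Given a character $\chi$, possibly zero, put $v(gx)=\chi(g)$. For a chain $c$, let $v(c)$ be the least value of $v$ on the cells occurring in $c$, with $v(0)=\infty$. Then
$$v(c_1+c_2)\geq\min\{v(c_1),v(c_2)\},\qquad v(rc)\geq v(c),\qquad v(gc)=\chi(g)+v(c)$$
for $r\in R$ and $g\in G$.

An $RG$-linear map $\alpha:\bF\to\bF$ \emph{gains} $t\in\BR$ on $F_i$ if $v(\alpha c)\geq v(c)+t$ for all $c\in F_i$. The number $t$ may be negative. It is enough to check the inequality on $\cX_i$, so every such $\alpha$ gains some amount on $\bF^{(n)}$. Gains add under composition, and a sum of maps which gain $t$ also gains $t$.

A \emph{lift} is an $RG$-linear chain map $\varphi:\bF\to\bF$ with $\epsilon\varphi=\epsilon$. By the comparison theorem for resolutions, every lift satisfies $1-\varphi=\partial\sigma+\sigma\partial$ for some $RG$-linear $\sigma$ of degree $1$.

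\section{Two criteria for the Sigma invariants}\label{Sigma}

In this section $\chi\neq0$ and $0\leq m\leq n$. The one result we quote is the description of $\Sigma^m$ by controlled acyclicity, \cite[Theorem~3.2]{BR}. It is also the starting point of \cite{BG}.

\begin{theorem}[Bieri--Renz]\label{fill}
$[\chi]\in\Sigma^m(G;R)$ if and only if there is $\lambda\geq0$ such that, for $1\leq i\leq m$, every $z\in\partial F_i$ has a filling $d$ with $v(d)\geq v(z)-\lambda$.
\end{theorem}

Bieri and Renz work over $\BZ$; for arbitrary $R$ see \cite[Sections~3--5]{Fisher}. Their valuation assigns other values to the basis elements. It differs from ours by a bounded amount on $\bF^{(n)}$, which affects only the size of $\lambda$.

The second criterion is also from \cite{BR}. We include its derivation from the first.

\begin{prop}\label{push}
$[\chi]\in\Sigma^m(G;R)$ if and only if some lift gains $1$ on $\bF^{(m)}$.
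\end{prop}

\begin{proof}
Let $\lambda$ be as in Theorem \ref{fill}, enlarged so that $\partial$ gains $-\lambda$ on $\bF^{(m)}$. Choose $g$ with $\chi(g)\geq1+2m\lambda$ and put $\varphi(x)=gx$ for $x\in\cX_0$. Inductively, for $x\in\cX_i$ let $\varphi(x)$ be a filling of $\varphi(\partial x)$, chosen as in Theorem \ref{fill} when $i\leq m$. The resulting lift gains $\chi(g)-2i\lambda\geq1$ on $F_i$ for $i\leq m$.

Conversely, let the lift $\varphi=1-\partial\sigma-\sigma\partial$ gain $1$ on $\bF^{(m)}$, and choose $\lambda\geq0$ so that $\sigma$ gains $-\lambda$ there. If $0\neq z=\partial c$ with $c\in F_i$ and $i\leq m$, then
$$d=\varphi^kc+\sigma(z+\varphi z+\dots+\varphi^{k-1}z)$$
is a filling of $z$, and $v(d)\geq\min\{v(c)+k,\,v(z)-\lambda\}$. Take $k$ large and apply Theorem \ref{fill}.
\end{proof}

\section{The product resolution}\label{Tensor}

Let $\bF'$ and $v'$ be chosen as in Section \ref{Val} for the group $H$ and a character $\chi'$. The complex $\bF\otimes\bF'$ (over $R$), with
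$$\partial(c\otimes c')=\partial c\otimes c'\pm c\otimes\partial c',$$
is a free resolution of $R$ over $R[G\times H]$. The basis of elements $x\otimes x'$ is finite in degrees $\leq n$. It is admissible, because the two terms of $\partial(x\otimes x')$ have different bidegrees and so cannot cancel. Hence Section \ref{Sigma} applies to this resolution.

The cells of $\bF\otimes\bF'$ are the products $e\otimes e'$ of cells, and the valuation $w$ of $\chi+\chi'$ is given on them by $w(e\otimes e')=v(e)+v'(e')$. Therefore
\begin{equation}\label{tensor}
w(c\otimes c')\geq v(c)+v'(c')\qquad\text{for all }c\in\bF,\ c'\in\bF'.
\end{equation}

\section{Proof of the product formula}\label{Proof}

For $\chi\neq0$ let $\delta(\chi)$ be the least $m\leq n$ with $[\chi]\notin\Sigma^m(G;R)$, or $n+1$ if there is none. Thus $\delta(\chi)\geq1$. Put $\delta(0)=0$, and use the same notation for $H$. Fix a non-zero character $\chi+\chi'$ of $G\times H$, and write
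$$p=\delta(\chi),\qquad q=\delta(\chi').$$
By the definition of the join, $[\chi+\chi']$ belongs to the right side of \eqref{DPF} if and only if $p+q\leq n$. This includes the cases $\chi=0$ and $\chi'=0$. So the first proposition below is Theorem \ref{Meinert}, and the two together are Theorem \ref{Main}.

\begin{prop}\label{lower}
If $p+q>n$ then $[\chi+\chi']\in\Sigma^n(G\times H;R)$.
\end{prop}

\begin{proof}
We first find a lift $\varphi$ and a number $\mu\geq0$ such that, for all $k\geq1$,
\begin{equation}\label{powers}
\varphi^k\text{ gains }k\text{ in degrees }<p,\text{ and gains }-\mu\text{ in all degrees }\leq n.
\end{equation}
If $p=0$ take the identity. Otherwise Proposition \ref{push} provides a lift $\varphi=1-\partial\sigma-\sigma\partial$ which gains $1$ in degrees $<p$. Redefine $\sigma$ to be zero in degrees $\geq p$, and redefine $\varphi$ by the same formula. Then $\varphi$ is unchanged in degrees $<p$ and is the identity in degrees $>p$. In degree $p$ we have $\varphi=1-\sigma\partial$, and hence
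$$\varphi^k=1-\sigma(1+\varphi+\dots+\varphi^{k-1})\partial .$$
The middle factor acts on $F_{p-1}$, where it gains $0$. So if $p\leq n$, the gain of $\varphi^k$ on $F_p$ is bounded below independently of $k$. This proves \eqref{powers}.

Choose $\varphi'$ likewise for $\chi'$, taking $\mu$ large enough for both. If $i+j\leq n$ then $i<p$ or $j<q$. By \eqref{tensor} and \eqref{powers}, the lift $\varphi^k\otimes(\varphi')^k$ therefore gains $k-\mu$ on $F_i\otimes F'_j$. Take $k\geq\mu+1$ and apply Proposition \ref{push}.
\end{proof}

\begin{prop}\label{upper}
If $R$ is a field and $p+q\leq n$ then $[\chi+\chi']\notin\Sigma^n(G\times H;R)$.
\end{prop}

\begin{proof}
Let $N>1$. We first find $c\in F_p$ and $u\in\BR$ with
\begin{equation}\label{chain}
v(c)\geq u-1,\qquad v(\partial c)\geq u+N,\qquad v(c+b)\leq u\ \text{ for all }b\in\partial F_{p+1}.
\end{equation}
If $\chi=0$, take $c\in\cX_0$ and $u=0$; here $c+b\neq0$ because $\epsilon(c+b)=1$. If $\chi\neq0$, the condition in Theorem \ref{fill} holds for $m=p-1$ and fails for $m=p$. So there is a non-zero $z\in\partial F_p$ all of whose fillings $d$ satisfy $v(d)\leq v(z)-N$. Let $u$ be the supremum of these numbers $v(d)$, and let $c$ be a filling with $v(c)\geq u-1$. Each $c+b$ is again a filling of $z$, so \eqref{chain} holds.

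The last part of \eqref{chain} says that $c$ is not in the subspace
$$U=\partial F_{p+1}+\{y\in F_p\mid v(y)>u\}.$$
As $R$ is a field, there is an $R$-linear map $f:\bF\to R$ which is $1$ on $c$ and vanishes on $U$ and in all degrees other than $p$. Thus
\begin{equation}\label{cocycle}
f(c)=1,\qquad f\partial=0,\qquad f(e)=0\ \text{ for every cell $e$ with }v(e)>u.
\end{equation}

Choose $c'\in F'_q$, $u'$ and $f'$ in the same way for $\chi'$. The functional $f\otimes f'$ is $1$ on $c\otimes c'$, and it vanishes on all boundaries. It also vanishes on every cell $e\otimes e'$ with $w(e\otimes e')>u+u'$, since then $v(e)>u$ or $v'(e')>u'$.

Put $\zeta=\partial(c\otimes c')$. By \eqref{tensor} and \eqref{chain},
$$w(\zeta)\geq u+u'+N-1.$$
Let $d$ be any filling of $\zeta$. Then $d-c\otimes c'$ is a cycle of degree $p+q\geq1$, hence a boundary. So $(f\otimes f')(d)=1$, and therefore
$$w(d)\leq u+u'.$$
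Thus the condition in Theorem \ref{fill} fails, in the degree $p+q\leq n$, for every $\lambda<N-1$. Since $N$ was arbitrary, $[\chi+\chi']\notin\Sigma^n(G\times H;R)$.
\end{proof}

\begin{remark}\label{low}
The field served only to produce $f$ and $f'$, and one of the two is enough. Suppose $R=\BZ$ and that $f$ as in \eqref{cocycle} exists. Let $f'$ be the projection $\bF'\to F'_q/U'$, where $U'$ is defined like $U$. Then $(f\otimes f')(c\otimes c')=f'(c')\neq0$, and the proof concludes as before.

For $p=0$ we can take $f=\epsilon$. For $p=1$, choose $\bF$ so that $F_1\to F_0$ is the chain complex of a Cayley graph of $G$ for a finite generating set not containing $1$. Every $z\in\partial F_1$ is a linear combination of differences of vertices occurring in $z$. So the hard-to-fill $z$ in the proof can be taken to be such a difference $g-h$. By the definition of $u$, no path from $g$ to $h$ consists entirely of edges with $v>u$. Let $\theta:F_0\to\BZ$ be $1$ on the vertices that can be reached from $g$ along such edges, and $0$ on the others. Then $f=\theta\partial$ on $F_1$ satisfies \eqref{cocycle}.

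By symmetry, Proposition \ref{upper} holds over $\BZ$ whenever $\min\{p,q\}\leq1$. This is automatic when $p+q\leq n\leq3$, and Theorem \ref{Three} follows.
\end{remark}

\end{document}
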